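\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{thm}[master]{Theorem}
\newtheorem{prop}[master]{Proposition}
\newtheorem{cor}[master]{Corollary}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{question}[master]{Question}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Cl}{\mathcal{U}}

\begin{document}
\title[Groups isometric to the Urysohn space]{Countable groups isometric to the rational Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Doucha proved that the free group of countably infinite rank has a two-sided invariant metric making it isometric to the rational Urysohn space. We show that a countable acylindrically hyperbolic group has such a metric if and only if its finite normal subgroups are central. We also show that every group with such a metric has exponent $2$, or is abelian without finite exponent, or is mixed-identity-free modulo its center. The same holds for the complete Urysohn space, which answers a question of Niemiec. Finally, the class of all countable groups with such a metric is complete analytic, so it has no Borel characterization.
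\end{abstract}
\maketitle

\section*{Introduction}
Let $\Ur$ be the Urysohn universal metric space and $\Rat\Ur$ its rational counterpart. We write $\Cl$ for the class of countable groups that are isometric to $\Rat\Ur$ under some two-sided invariant metric. The completion of such a group is a group structure on $\Ur$.

The first examples are due to Cameron and Vershik \cite{CV}, who showed that $\Cl$ contains $\Int$ and the infinite group of exponent $2$. Niemiec studied the latter case in \cite{Ni1}. In \cite{Ni2} he proved that Shkarin's universal abelian group is isometric to $\Ur$, and that no abelian group of exponent $3$ is. He asked about the other finite exponents (see \cite[Question 3.1]{Do1}). Doucha \cite{Do3} proved that $\Cl$ contains every countable abelian group without finite exponent, and conjectured that $2$ is the only possible finite exponent. Recent results on Niemiec's groups can be found in \cite{CL}.

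Less is known in the non-abelian case. The main theorem of \cite{Do1} says that the free group of countably infinite rank belongs to $\Cl$, and a bounded analogue appears in \cite{Do2}. Both constructions adjoin infinitely many free generators. Problem 3.2 of \cite{Do1} asks for a characterization of $\Cl$. Our first result solves it for a large class of groups.

\begin{thm}\label{exist}
Let $H$ be a countable acylindrically hyperbolic group and let $A$ be a countable abelian group, possibly trivial. Then $A\times H\in\Cl$ if and only if every finite normal subgroup of $H$ is central in $H$.
\end{thm}

Thus $\Cl$ contains the free groups of all ranks $2\leq n\leq\aleph_0$, all non-elementary torsion-free hyperbolic groups, and all free products of two non-trivial countable groups other than $\Int/2\ast\Int/2$. The necessity of the condition comes from a restriction valid for all groups.

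\begin{thm}\label{restrict}
Let $G$ be a group with a two-sided invariant metric whose completion is isometric to $\Ur$. Then one of the following holds.
\begin{enumerate}
\item $G$ has exponent $2$.
\item $G$ is abelian and has no finite exponent.
\item $G$ is non-abelian and $G/Z(G)$ is mixed-identity-free.
\end{enumerate}
In the last case, the completion has a dense free subgroup of countably infinite rank.
\end{thm}

This answers Niemiec's question in the negative and proves Doucha's conjecture. It also shows that every non-abelian two-sided invariant group structure on $\Ur$ is the completion of a free group, as the one in \cite{Do1} is. Together with the existence results quoted above, it gives the following.

\begin{cor}\label{laws}
A countable group satisfying a non-trivial law (for instance, a solvable group or a group of finite exponent) belongs to $\Cl$ if and only if it is infinite of exponent $2$, or abelian without finite exponent.
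\end{cor}

One might now hope that condition (3), or some refinement of it, characterizes the non-abelian groups in $\Cl$. No Borel condition does.

\begin{thm}\label{complex}
There is a continuous map $T\mapsto G_T$ from non-empty trees on $\Nat$ to countable mixed-identity-free groups such that
\begin{enumerate}
\item if $T$ has an infinite branch, then $G_T\in\Cl$;
\item otherwise, every two-sided invariant metric on $G_T$ is discrete.
\end{enumerate}
Consequently, $\Cl$ is complete analytic in the space of group structures on $\Nat$. In particular, it is not Borel, and no sentence of $L_{\omega_1\omega}$ defines it.
\end{thm}

The tool behind Theorem \ref{restrict} says that, in a group isometric to $\Ur$, only the obvious cancellation can be forced in a product. We write $|g|=d(g,1)$.

\begin{thm}\label{stretch}
Let $\Gr$ be a group with a two-sided invariant metric that is isometric to $\Ur$. Let $\varphi_1,\ldots,\varphi_n$ be isometries of $\Gr$ onto itself that fix $1$. Suppose that for no $i<j$ is $\varphi_i(x)\varphi_j(x)$ identically equal to $1$. Then for every sufficiently small $\varepsilon>0$ there is $z\in\Gr$ with
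$$|z|=\varepsilon\quad\text{and}\quad|\varphi_1(z)\cdots\varphi_n(z)|=n\varepsilon.$$
\end{thm}

Several of our ingredients come from earlier work. The idea that an identity restricts which Kat\v etov functions can be realized is Niemiec's \cite{Ni2}. Building the metric on a fixed group by finite approximations follows \cite{CV,Do3}. Our extension of metrics is a variant of Doucha's version \cite{Do1} of the Graev metric \cite{Gr}, and uses matches as in \cite{DG,Do1}. We rely on a theorem of Andr\'e and Fruchter \cite{AF} for Theorem \ref{exist}, and on a theorem of Slutsky \cite{Sl} for Theorem \ref{complex}. For word metrics that are invariant on one side only, the absence of mixed identities was used as a \emph{sufficient} condition for universality in \cite{JOO}.

\section{Preliminaries and definitions}
A \emph{pseudonorm} on a group $G$ is a function $|\cdot|:G\to[0,\infty)$ with $|1|=0$, $|g^{-1}|=|g|$, $|gh|\leq|g|+|h|$ and $|gh|=|hg|$. It is a \emph{norm} if it vanishes only at $1$. Norms correspond to two-sided invariant metrics by $d(g,h)=|gh^{-1}|=|g^{-1}h|$. For such a metric, inversion and conjugations are isometries, and
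$$d(g_1\cdots g_n,h_1\cdots h_n)\leq\sum_i d(g_i,h_i).$$
The group operations therefore extend to the completion. We put $[g,h]=ghg^{-1}h^{-1}$.

A positive function $f$ on a subset $B$ of a metric space is \emph{Kat\v etov} if $|f(a)-f(b)|\leq d(a,b)\leq f(a)+f(b)$ for $a,b\in B$. A point $x$ \emph{realizes} $f$ if $d(x,b)=f(b)$ for all $b\in B$. If $B$ is finite and non-empty, then $y\mapsto\min_{b\in B}(f(b)+d(b,y))$ is a Kat\v etov extension of $f$ to the whole space. We use the following standard fact.

\begin{fact}\label{urys}
Every Kat\v etov function on a finite subset of $\Ur$ is realized. A countable rational metric space is isometric to $\Rat\Ur$ if and only if it realizes every rational Kat\v etov function on a finite subset.
\end{fact}

A \emph{grid} is a set $D=\{0,1/q,2/q,\ldots,R\}$, where $q$ and $qR$ are positive integers. A norm is \emph{finitary} if its values lie in a grid. If $\nu$ is a pseudonorm, its \emph{rounding} to $D$ is given, for $g\neq1$, by
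$$g\mapsto\min\bigl\{R,\ \max\{1,\lceil q\nu(g)\rceil\}/q\bigr\}.$$
This is a norm with values in $D$. It is at least $\min\{\nu,R\}$, and it agrees with $\nu$ wherever $\nu$ has a value in $D\setminus\{0\}$.

A group $Q$ is \emph{mixed-identity-free} if for every $w\neq1$ in $Q\ast\langle X\rangle$ there is $x\in Q$ with $w(x)\neq1$. Such a group is non-trivial, so $Q\ast\langle X\rangle$ contains free groups of all finite ranks. Hence $Q$ satisfies no non-trivial law. Also, $Q$ has no non-trivial finite normal subgroup: if $a\neq1$ lay in one of order $k$, then $[X^{k!},a]$ would vanish on $Q$.

For a subgroup $C\leq G$ we put
$$G_C[X]=\langle G,X\mid Xc=cX\text{ for all }c\in C\rangle.$$
If $C$ is central, then substituting any $x\in G$ for $X$ defines a homomorphism $w\mapsto w(x)$ onto $G$.

We refer to \cite{Os} for acylindrically hyperbolic groups. Each of them has a largest finite normal subgroup. The next fact is contained in the theorem of Andr\'e and Fruchter that the inclusion below is an $\exists\forall\exists$-elementary embedding.

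\begin{fact}[\cite{AF}]\label{AF}
Let $H$ be acylindrically hyperbolic, with largest finite normal subgroup $E$, and consider the inclusion $H\leq H_E[X]$. Every $\forall\exists$-sentence with parameters from $H$ that holds in $H$ also holds in $H_E[X]$.
\end{fact}

\begin{fact}[\cite{Sl}]\label{HNN}
Let $G$ be a normed group, and let $\phi$ be an isometric isomorphism between two closed bounded subgroups of $G$. Then the norm extends to a norm on the HNN extension of $G$ along $\phi$.
\end{fact}

\section{Proofs of the main theorems}
\subsection{Existence}
We use the following extension result. For trivial $C$, item (1) is essentially Theorem 0.2 of \cite{Do1} for one new generator.

\begin{prop}\label{graev}
Let $G$ be a normed group, $C$ a central subgroup, and $f:G\to(0,\infty)$ a Kat\v etov function. There is a pseudonorm $\|\cdot\|$ on $G_C[X]$ such that
\begin{enumerate}
\item $\|g\|=|g|$ and $\|Xg^{-1}\|=f(g)$ for all $g\in G$;
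\item $\|[h,X]^k\|\geq\min\{|[h,y]|,\inf f\}$ for all $h,y\in G$ and $k\neq0$.
\end{enumerate}
\end{prop}

We first derive Theorem \ref{exist} from it.

\begin{proof}[Proof of Theorem \ref{exist}]
Put $G=A\times H$; this group is non-abelian. If $G\in\Cl$, then $G/Z(G)$ is mixed-identity-free by Theorem \ref{restrict}, which is proved independently below. So every finite normal subgroup of $H$ is central.

Conversely, suppose that the largest finite normal subgroup $E$ of $H$ is central. Put $C=A\times E$, so that $G_C[X]=A\times H_E[X]$. Consider equations
\begin{equation}\label{eq}
s_0=(y_1s_1^{\pm1}y_1^{-1})\cdots(y_ks_k^{\pm1}y_k^{-1}),\qquad k\geq0,
\end{equation}
with coefficients $s_i\in G_C[X]$ and unknowns $y_i$.

\smallskip
\noindent\emph{Claim. If finitely many equations \eqref{eq} are each unsolvable in $G_C[X]$, then there is $x\in G$ such that each of them is unsolvable in $G$ after every $s_i$ is replaced by $s_i(x)$.}
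\smallskip

We look for $x$ in $H$. The $A$-coordinate of \eqref{eq} involves neither $X$ nor the unknowns, so an equation that fails in this coordinate remains unsolvable for every $x\in H$. For the other equations, the second coordinate is unsolvable in $H_E[X]$. Hence $H_E[X]$ satisfies the sentence ``there is $x$ such that, for all values of the unknowns, all these second coordinates fail'', with $X$ as a witness. Its negation is a $\forall\exists$-sentence with parameters from $H$. By Fact \ref{AF}, the sentence holds in $H$, and the claim follows.

Next, let $p$ be a positive rational function on a finite non-empty set $F\subseteq G$. Suppose that
\begin{equation}\label{cons}
p(s_0)\leq p(s_1)+\dots+p(s_k)
\end{equation}
whenever $s_0,\ldots,s_k\in F$, $k\geq0$, and \eqref{eq} is solvable in $G$. Then $p$ extends to a finitary norm. Indeed, assign to $g$ the smaller of $\max p$ and the infimum of $\sum_i p(s_i)$ over all expressions of $g$ as a product of conjugates of elements $s_i^{\pm1}$ with $s_i\in F$. Here $\inf\emptyset=\infty$.

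List as $(B_n,f_n)_{n\geq0}$ all positive rational functions $f_n$ on finite non-empty sets $B_n\subseteq G$. We construct finitary norms $\ell_n$ and increasing finite sets $F_n\subseteq G\setminus\{1\}$ such that $\ell_{n+1}=\ell_n$ on $F_n$. Start with any finitary norm and $F_0=\emptyset$. Given $\ell_n$ and $F_n$, put
$$F=F_n\cup(B_nB_n^{-1}\setminus\{1\}).$$
If $f_n$ is not Kat\v etov for $\ell_n$, let $\ell_{n+1}=\ell_n$ and $F_{n+1}=F$.

Otherwise, extend $f_n$ to $G$ and apply Proposition \ref{graev} to $(G,\ell_n)$. The resulting pseudonorm is positive and rational on the finite set $S=F\cup\{Xb^{-1}:b\in B_n\}$. There are only finitely many equations \eqref{eq} with coefficients in $S$ and $\|s_0\|>\sum_{i\geq1}\|s_i\|$, and none of them is solvable in $G_C[X]$. Take $x$ from the claim, and put
$$F_{n+1}=\{s(x):s\in S\},\qquad p(s(x))=\|s\|.$$
The equations with $k=1$ show that $p$ is well defined, and those with $k=0$ show that $1\notin F_{n+1}$. By the choice of $x$, the function $p$ satisfies \eqref{cons}. Let $\ell_{n+1}$ be a finitary norm extending $p$. It agrees with $\ell_n$ on $F$, and $\ell_{n+1}(xb^{-1})=f_n(b)$ for $b\in B_n$.

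The sets $F_n$ exhaust $G\setminus\{1\}$. So the norms $\ell_n$ stabilize pointwise to a rational norm $\ell$. If $f_n$ is Kat\v etov for $\ell$, then it was Kat\v etov for $\ell_n$, and it is realized. Fact \ref{urys} gives $G\in\Cl$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graev}]
We consider words in the alphabet $G\cup\{X,X^{-1}\}$. A \emph{column} is an ordered pair of letters of one of the following kinds, where $g,h\in G$ and $e=\pm1$:
\begin{itemize}
\item $(g,h)$, of cost $d(g,h)$;
\item $(X^e,X^e)$, of cost $0$;
\item $(X^e,g^e)$ or $(g^e,X^e)$, of cost $f(g)$. We call this a \emph{mixed} column with \emph{label} $g$.
\end{itemize}
A finite sequence of columns has a top word and a bottom word. Let $\delta(u,v)$ be the infimum of the total costs of sequences whose top word represents $u$ and whose bottom word represents $v$. Then $\delta$ is finite and symmetric, $\delta(u,u)=0$, and $\delta(uu',vv')\leq\delta(u,v)+\delta(u',v')$. It follows that $\delta$ is two-sided invariant, and that
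$$\delta(u,w)=\delta(uv^{-1}v,vv^{-1}w)\leq\delta(u,v)+\delta(v,w).$$
So $\|u\|=\delta(u,1)$ is a pseudonorm. Clearly $\|g\|\leq|g|$ and $\|Xg^{-1}\|\leq f(g)$. All lower bounds will come from one statement.

\smallskip
\noindent\emph{Claim. Let $W=g_0X^{e_1}g_1\cdots X^{e_n}g_n$, where $e_i=\pm1$, and suppose that $\|W\|<r$. Then $\{1,\ldots,n\}$ can be partitioned into singletons and pairs $\{i,j\}$ with $e_i=-e_j$, and elements $a_i\in G$ can be assigned to the singletons, so that
$$|g_0a_1^{e_1}g_1\cdots a_n^{e_n}g_n|+\sum_{\{i\}\text{ a singleton}}f(a_i)<r$$
for every choice of elements $a_i=a_j\in G$ for the pairs.}
\smallskip

First, every word representing $1$ has a \emph{match}. By this we mean a pairing of the occurrences of $X$ with those of $X^{-1}$ with the following property: if we substitute elements of $G$ for $X$, using the same element within each pair, then we get a word representing $1$ in $G$. Indeed, if $X^{\pm1}$ occurs, then Britton's lemma gives a subword $X^eh_1\cdots h_mX^{-e}$ with $h_1\cdots h_m\in C$. Pair these two occurrences, delete them, and use induction. Since $C$ is central, substituting the same element for both has the same effect as deleting them.

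Now take a sequence of columns of total cost less than $r$ whose top word $U$ represents the same element as $W$, and whose bottom word $V$ represents $1$. Choose matches for $UW^{-1}$ and for $V$. Form a graph whose vertices are the occurrences of $X^{\pm1}$ in these two words. Join matched occurrences, and join the two entries of each column $(X^e,X^e)$. Vertices in $W^{-1}$ or in mixed columns have degree one, and all others have degree two. So each component is a cycle or a path.

Substitute one element of $G$ for $X$ throughout each component, obtaining words $U',V',W'$ over $G$. Then $U'=W'$ and $V'=1$ in $G$. Hence $|W'|$ is at most the total cost of the new columns. Only the costs of mixed columns have changed. We make the substitutions as follows.
\begin{itemize}
\item On a cycle, use $1$.
\item On a path joining two mixed columns with labels $a$ and $b$, use $a$. Their total cost changes from $f(a)+f(b)$ to $d(a,b)$, so it does not increase.
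\item On a path joining the $i$-th occurrence of $W$ to a mixed column with label $a$, use $a_i=a$, and declare $\{i\}$ a singleton. The cost drops by $f(a_i)$.
\item On a path joining the $i$-th and $j$-th occurrences of $W$, use any element, and declare $\{i,j\}$ a pair.
\end{itemize}
This proves the inequality. To check that $e_i=-e_j$ for a pair, give each vertex of $UW^{-1}$ the sign of its exponent in that word, and each vertex of $V$ the opposite of the sign of its exponent. Every edge joins opposite signs. The path in question alternates between the two kinds of edges, and it starts and ends with edges of matches. So its length is odd, and the claim follows.

For $W=g$ the claim gives $|g|<r$. For $W=Xg^{-1}$ it gives $f(g)\leq d(a_1,g)+f(a_1)<r$. This proves (1).

For (2), we may assume $k>0$. Put $r=\min\{|[h,y]|,\inf f\}$, and suppose that $W=(hXh^{-1}X^{-1})^k$ has $\|W\|<r$. There are no singletons, since $f\geq r$. Substitute $y$ in one pair and $1$ in all the others. The result is $(hyh^{-1})y^{-1}$ or $y^{-1}(hyh^{-1})$. Both have norm $|[h,y]|\geq r$, contradicting the claim.
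\end{proof}

\subsection{Restrictions}
We begin with a simple property of $\Ur$.

\begin{lem}\label{fix}
The fixed point set of an isometry $\sigma\neq\mathrm{id}$ of $\Ur$ is closed and nowhere dense.
\end{lem}
\begin{proof}
Suppose that $\sigma$ fixes a neighborhood of $p$ pointwise and that $\sigma(a)\neq a$. Put $t=d(p,a)=d(p,\sigma(a))>0$. For small $\varepsilon>0$, the function $p\mapsto\varepsilon$, $a\mapsto t$, $\sigma(a)\mapsto t+\varepsilon$ is Kat\v etov. A point realizing it is fixed by $\sigma$, yet has different distances to $a$ and $\sigma(a)$. This is impossible.
\end{proof}

We now deduce Theorem \ref{restrict} from Theorem \ref{stretch}.

\begin{proof}[Proof of Theorem \ref{restrict}]
Let $\Gr$ be the completion of $G$. If $G$ does not have exponent $2$, then Theorem \ref{stretch} applies to $\varphi_1=\dots=\varphi_n=\mathrm{id}$. So for every $n\geq1$ there is $z\in\Gr$ with $z^n\neq1$, and by density there is such an element in $G$. This settles the abelian case.

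Suppose that $G$ is non-abelian. By Lemma \ref{fix}, the center $Z$ of $\Gr$ is closed and nowhere dense. Call a word
$$w=g_0X^{e_1}g_1\cdots X^{e_n}g_n,\qquad n\geq1,\ e_i=\pm1,\ g_i\in\Gr,$$
\emph{reduced} if $g_i\notin Z$ whenever $1\leq i<n$ and $e_i=-e_{i+1}$.

\smallskip
\noindent\emph{Claim. If $w$ is reduced, then the closed set $\{x\in\Gr:w(x)\in Z\}$ is nowhere dense.}
\smallskip

We use induction on $n$. Suppose that $w(O)\subseteq Z$ for a non-empty open set $O$. For $i<j$ with $e_i=-e_j$, let $w_{ij}$ be the subword strictly between $X^{e_i}$ and $X^{e_j}$. It is either a non-central constant or a shorter reduced word. So we can fix $x\in O$ with $w_{ij}(x)\notin Z$ for all such $i,j$.

Let $h_i$ be the value at $x$ of the initial segment of $w$ that ends just before $X^{e_i}$ if $e_i=1$, and just after it if $e_i=-1$. Then
$$w(zx)=v(z)w(x),\qquad\text{where}\quad v(z)=\prod_{i=1}^n h_iz^{e_i}h_i^{-1}.$$
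Thus $v(z)\in Z$ for all $z$ near $1$. If $i<j$ and $e_i=-e_j$, then $h_i^{-1}h_j$ is conjugate to $w_{ij}(x)$, so it is not central.

Choose $g$ outside the nowhere dense set $\bigcup_{i,j}h_iZh_j^{-1}$. The commutator $[v(z),g]$ is a product of $2n$ factors, namely the elements $h_iz^{e_i}h_i^{-1}$ and $(gh_i)z^{-e_i}(gh_i)^{-1}$. As a function of $z$, each factor is an isometry fixing $1$.

Suppose that two factors $az^ea^{-1}$ and $bz^{e'}b^{-1}$ are mutually inverse for all $z$. If $e=e'$, then inversion is an inner automorphism, which is impossible in a non-abelian group. If $e=-e'$, then $a^{-1}b\in Z$, which the choices of $x$ and $g$ exclude. So Theorem \ref{stretch} applies, and gives $z$ arbitrarily close to $1$ with $[v(z),g]\neq1$. This contradiction proves the claim.

By density, $Z(G)=G\cap Z$. Every non-constant element of $(G/Z(G))\ast\langle X\rangle$ lifts to a reduced word $w$. By the claim, the set where $w(x)\notin Z$ is open and non-empty, so it meets $G$. Hence $G/Z(G)$ is mixed-identity-free.

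Finally, let $(O_n)_n$ be a base of non-empty open subsets of $\Gr$. Suppose that $x_1,\ldots,x_{n-1}$ freely generate a subgroup $F$ with $F\cap Z=\{1\}$. Each of the countably many non-constant elements $w$ of $F\ast\langle X\rangle$ is given by a reduced word. By the claim and the Baire category theorem, there is $x_n\in O_n$ with $w(x_n)\notin Z$ for all of them. Then $x_1,\ldots,x_n$ again freely generate a subgroup meeting $Z$ trivially. The sequence $(x_n)_n$ so obtained freely generates a dense subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{laws}]
A law of $G$ is also a law of $G/Z(G)$, so it excludes case (3) of Theorem \ref{restrict}. Conversely, the countably infinite group of exponent $2$ is in $\Cl$ by \cite[Proposition 13]{CV}, and every countable abelian group without finite exponent is in $\Cl$ by \cite[Theorem 0.1]{Do3}.
\end{proof}

It remains to prove the tool. The idea is to find $a_1,\ldots,a_n$ with $\varphi_1(a_1)\cdots\varphi_n(a_n)=1$ and $|a_n|=\sum_{i<n}|a_i|$, placed so that one can step from $1$ towards all of $a_1,\ldots,a_{n-1}$ and away from $a_n$ at the same time.

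\begin{proof}[Proof of Theorem \ref{stretch}]
The case $n=1$ is trivial, so let $n\geq2$. Put
$$\eta(x)=\min_{i<j}|\varphi_i(x)\varphi_j(x)|.$$
This function is $2$-Lipschitz, and $\eta(x)\leq2|x|$. The set where $\varphi_i(x)\varphi_j(x)=1$ is the fixed point set of the isometry $x\mapsto\varphi_j^{-1}(\varphi_i(x)^{-1})$. So, by Lemma \ref{fix}, there are points $p$ arbitrarily close to $1$ with $\eta(p)>0$.

Let $1\leq m<n$. Call a tuple $(a_1,\ldots,a_m)$ of non-identity elements \emph{good} if its \emph{product} $t=\varphi_1(a_1)\cdots\varphi_m(a_m)$ satisfies
\begin{enumerate}[(i)]
\item $|t|=|a_1|+\dots+|a_m|$;
\item $d(a_i,a_j)<|a_i|+|a_j|$ for all $i,j\leq m$;
\item $|t\varphi_l(a_i)|>|t|-|a_i|$ for all $i\leq m<l\leq n$.
\end{enumerate}

\smallskip
\noindent\emph{Claim. For each $m<n$ there are good $m$-tuples with $|t|$ arbitrarily small.}
\smallskip

For $m=1$, take any small $a_1$ with $\eta(a_1)>0$. Suppose that the claim holds for $m$, and that $m+1<n$. Write $\varphi=\varphi_{m+1}$. Fix an arbitrarily small $p$ with $\eta(p)>0$. Then fix a good $m$-tuple whose product $t$ satisfies
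$$\tau:=|t|<\eta(p)/10.$$
In particular, $|p|>5\tau$. By (iii), there is $\delta>0$ such that
\begin{equation}\label{gap}
\delta<|a_i|\quad\text{and}\quad|t\varphi_l(a_i)|-\delta>\tau-|a_i|\qquad(i\leq m<l\leq n).
\end{equation}
Define
$$\psi(v)=\min\Bigl\{|v|,\ \min_{i\leq m}\bigl(d(v,\varphi(a_i))+|a_i|-\delta\bigr)\Bigr\}.$$
This function is non-negative and $1$-Lipschitz, and $|v|-\delta\leq\psi(v)\leq|v|$. Moreover,
$$\psi(1)=0,\qquad\psi(\varphi(a_i))\leq|a_i|-\delta,\qquad\psi(t^{-1})=\tau.$$
The last equality follows from \eqref{gap} with $l=m+1$, since $d(t^{-1},\varphi(a_i))=|t\varphi(a_i)|$.

Let $V$ consist of $1$, $t^{-1}$, and the points $\varphi(a_i)$ and $(\varphi_l(a_i)t)^{-1}$ for $i\leq m$ and $m+1<l\leq n$. All these points have norm at most $2\tau$, so $\varphi(p)\notin V$. Put
$$f(v)=|p|+\psi(v)\quad(v\in V),\qquad f(\varphi(p))=4\tau.$$
On $V$, the function $f$ is $1$-Lipschitz and exceeds $5\tau$, while $V$ has diameter at most $4\tau$. For $v\in V$, both $f(v)$ and $d(v,\varphi(p))$ are within $2\tau$ of $|p|$. Hence
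$$|f(v)-d(v,\varphi(p))|\leq4\tau\leq f(v)+d(v,\varphi(p)).$$
So $f$ is Kat\v etov. Choose $b$ such that $\varphi(b)$ realizes $f$. Then $|b|=|p|$ and $d(b,p)=4\tau$, whence $\eta(b)\geq\eta(p)-8\tau>2\tau$.

We check that $(a_1,\ldots,a_m,b)$ is good. Its product is $t'=t\varphi(b)$, and
$$|t'|=f(t^{-1})=|b|+\tau.$$
This gives (i), and shows that $|t'|<2|p|$ is as small as we wish. Next, $d(b,a_i)=f(\varphi(a_i))\leq|b|+|a_i|-\delta$, which gives (ii). Now let $l>m+1$. For $i\leq m$, conjugation invariance and \eqref{gap} give
\begin{align*}
|t'\varphi_l(a_i)|&=|\varphi_l(a_i)t\varphi(b)|=f\bigl((\varphi_l(a_i)t)^{-1}\bigr)\\
&\geq|b|+|t\varphi_l(a_i)|-\delta>|t'|-|a_i|.
\end{align*}
Also,
$$|t'\varphi_l(b)|\geq|\varphi(b)\varphi_l(b)|-\tau\geq\eta(b)-\tau>\tau=|t'|-|b|.$$
This gives (iii), and the claim is proved.

Take a good $(n-1)$-tuple with product $t$, and put $a_n=\varphi_n^{-1}(t^{-1})$. Then $|a_n|=\sum_{i<n}|a_i|$, and (iii) gives
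\begin{equation}\label{away}
d(a_n,a_i)=|t\varphi_n(a_i)|>|a_n|-|a_i|\geq0\qquad(i<n).
\end{equation}
For sufficiently small $\varepsilon>0$, the function
$$1\mapsto\varepsilon,\qquad a_i\mapsto|a_i|-\varepsilon\quad(i<n),\qquad a_n\mapsto|a_n|+\varepsilon$$
is well defined and Kat\v etov. Indeed, the inequalities $d(a_i,a_j)\leq|a_i|+|a_j|-2\varepsilon$ and $|a_n|-|a_i|+2\varepsilon\leq d(a_n,a_i)$, for $i,j<n$, follow from (ii) and \eqref{away}. The remaining ones follow from the triangle inequality.

Let $z$ realize this function, and put $w=\varphi_1(z)\cdots\varphi_n(z)$. Then
\begin{align*}
|a_n|+\varepsilon=|t\varphi_n(z)|&\leq|w|+d\bigl(t,\varphi_1(z)\cdots\varphi_{n-1}(z)\bigr)\\
&\leq|w|+\sum_{i<n}d(a_i,z)=|w|+|a_n|-(n-1)\varepsilon.
\end{align*}
So $|w|\geq n\varepsilon$. The opposite inequality holds because $|z|=\varepsilon$.
\end{proof}

\subsection{Complexity}
The groups $G_T$ will have relations that prevent certain elements from being small simultaneously. The next lemma allows us to impose these relations. It is essential that the number of factors does not depend on the diameter of the group.

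\begin{lem}\label{simple}
Let $K$ be a group with a finitary norm and let $N\geq2$ be an integer. Suppose that $\gamma,h\in K$ satisfy $|h|\geq1/N$ and $|\gamma^k|=1$ for all $k\neq0$. Then $K$ is a subgroup of a normed group $L$, whose norm extends that of $K$, in which $\gamma$ is a product of $N$ elements of the form $(yhy^{-1})(zh^{-1}z^{-1})$.
\end{lem}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Theorem \ref{complex}]
Enumerate the finite sequences of natural numbers as $s_0=\emptyset,s_1,\ldots$, so that each comes after its proper initial segments. For a non-empty tree $T$, put $T_n=T\cap\{s_0,\ldots,s_n\}$. Fix infinite sets $N_0\subseteq N_1\subseteq\cdots$ with union $\Nat$ and with all $N_{n+1}\setminus N_n$ infinite. Fix also two lists, indexed by the positive integers, in which every entry is repeated infinitely often:
\begin{itemize}
\item a list $(B_k,f_k)$ of all positive rational functions $f_k$ on finite non-empty sets $B_k\subseteq\Nat$;
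\item a list of all finite non-empty tuples of natural numbers.
\end{itemize}

\smallskip
\noindent\emph{The construction.} We build groups $G_0\leq G_1\leq\cdots$, where $G_n$ has underlying set $N_n$. For each $s\in T_n$ we build a grid $D_s$ and a norm $\ell_s$ on $G_n$ with values in $D_s$. Later stages extend $\ell_s$ and leave $D_s$ unchanged. Let $G_0=\langle\gamma\rangle$ be infinite cyclic, with $D_\emptyset=\{0,1\}$ and $\ell_\emptyset(\gamma^k)=1$ for $k\neq0$. Every $\ell_s$ will have this restriction to $G_0$. Stage $n\geq1$ has two steps.

\smallskip
{\bf Step 1.} Put $K=G_{n-1}\ast\langle X\rangle$. For $s\in T_{n-1}$, extend $\ell_s$ to $K$ by Proposition \ref{graev}, with $C=\{1\}$ and $f\equiv\max D_s$, and round to $D_s$.

If $s_n\in T$, let $k$ be its length and $r$ its immediate predecessor. Suppose that $B_k\subseteq G_{n-1}$ and that $f_k$ is Kat\v etov for $\ell_r$. Choose a grid $D_{s_n}$ containing $D_r$ and the values of $f_k$. Proposition \ref{graev} and rounding give a norm $\ell_{s_n}$ on $K$ that agrees with $\ell_r$ on $G_{n-1}$ and for which $X$ realizes $f_k$. If $(B_k,f_k)$ does not satisfy these conditions, put $\ell_{s_n}=\ell_r$ and $D_{s_n}=D_r$. In both cases,
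\begin{equation}\label{parent}
\ell_{s_n}=\ell_r\quad\text{on }G_{n-1}.
\end{equation}

{\bf Step 2.} Let $(h_1,\ldots,h_m)$ be the $n$-th tuple on the second list. Suppose that all $h_i$ lie in $G_{n-1}$ and that
\begin{equation}\label{test}
\text{for every $s\in T_n$ there is $i\leq m$ with }\ell_s(h_i)\geq2^{-i}.
\end{equation}
Then let $G_n$ be obtained from $K$ by adding generators $y_{ij},z_{ij}$ and the relation
\begin{equation}\label{rel}
\gamma=\prod_{i=1}^m\prod_{j=1}^{2^i}(y_{ij}h_iy_{ij}^{-1})(z_{ij}h_i^{-1}z_{ij}^{-1}).
\end{equation}
Given $s\in T_n$, choose $i$ as in \eqref{test}, and apply Lemma \ref{simple} to $(K,\ell_s)$, $h_i$ and $N=2^i$. Equation \eqref{rel} has a solution in the resulting group $L$, in which the unknowns with any other first index are $1$. So there is a homomorphism $G_n\to L$ that is the identity on $K$. Hence $K$ embeds into $G_n$. Pulling back the norm of $L$ and rounding to $D_s$ extends $\ell_s$ to $G_n$.

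If the tuple does not satisfy these conditions, put $G_n=K$. In both cases, identify the countably infinite set $G_n\setminus G_{n-1}$ with $N_n\setminus N_{n-1}$.

\smallskip
Put $G_T=\bigcup_nG_n$. For each $s\in T$, the norm $\ell_s$ is now defined on all of $G_T$ and has values in $D_s$. Stage $n$ uses only $T_n$, so we can fix all choices at that stage as functions of $T_n$. Then $T_n$ determines the multiplication on $N_n$, and $T\mapsto G_T$ is continuous. The group $G_T$ is mixed-identity-free, since $G_{n-1}\ast\langle X\rangle$ embeds into $G_n$ over $G_{n-1}$ for every $n$.

\smallskip
\noindent\emph{Suppose that $T$ has an infinite branch.} Let $s_{n(0)},s_{n(1)},\ldots$ be its nodes, where $s_{n(k)}$ has length $k$. By \eqref{parent}, the norms $\ell_{s_{n(k)}}$ stabilize pointwise to a rational norm $\ell$, which agrees with $\ell_{s_{n(k)}}$ on $G_{n(k)}$. Let $f$ be a rational Kat\v etov function for $\ell$ on a finite non-empty set $B$. Choose $k$ with $(B_k,f_k)=(B,f)$ and $B\subseteq G_{n(k-1)}$. The generator $X$ added at stage $n(k)$ realizes $f$. So $G_T\in\Cl$ by Fact \ref{urys}.

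\smallskip
\noindent\emph{Suppose that $T$ has no infinite branch.} Assume that $G_T$ has a non-discrete norm $|\cdot|$. Choose $h_1,h_2,\ldots\neq1$ with $|h_i|<4^{-i}|\gamma|/2$. Then $\sum_{i\leq m}2^{i+1}|h_i|<|\gamma|$ for every $m$, so \eqref{rel} was never imposed for $(h_1,\ldots,h_m)$. This tuple was considered at arbitrarily late stages, so \eqref{test} failed at one of them. Hence there is $t_m\in T$ with
$$\ell_{t_m}(h_i)<2^{-i}\qquad\text{for all }i\leq m.$$
Since $T$ has no infinite branch, there is $r\in T$ such that $t_m$ extends $r$ for infinitely many $m$, while each immediate successor of $r$ is extended by $t_m$ for only finitely many $m$.

Fix $i$ such that $2^{-i}$ is smaller than all positive elements of $D_r$, and fix $n$ with $h_i\in G_n$. As $T_n$ is finite, there is $m\geq i$ such that $t_m$ extends $r$ but extends no immediate successor of $r$ that lies in $T_n$. All nodes $s$ with $r\subsetneq s\subseteq t_m$ were then added after stage $n$. By \eqref{parent}, $\ell_{t_m}=\ell_r$ on $G_n$. Thus $\ell_r(h_i)<2^{-i}$, which forces $h_i=1$, a contradiction.

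\smallskip
This proves (1) and (2). The class $\Cl$ is analytic, because the conditions that a function $\Nat\to\Rat$ be a norm and have the property in Fact \ref{urys} are Borel. The trees with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Ke}, and we have reduced it continuously to $\Cl$. Finally, sentences of $L_{\omega_1\omega}$ define Borel sets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{simple}]
Let $D$ be a grid containing the values of the norm, and put $R=\max D$. Let $K_1=(K\times K)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ interchanges the factors. Give $(a,b)$ the norm $\max\{|a|,|b|\}$, and give every element outside $K\times K$ the norm $R$. This is a norm on $K_1$. Identify $K$ with $K\times\{1\}$. Then $[h,\sigma]=(h,h^{-1})$ has norm $|h|$.

Extend the norm to $K_2=K_1\ast\langle X\rangle$ by Proposition \ref{graev}, with $f\equiv R$, and round to $D$. Put $u=[h,X]$, $\lambda(k)=|u^k|$ and $\mu(k)=|\gamma^k|$. Item (2) of that proposition, with $y=\sigma$, gives $\lambda(k)\geq1/N$ for all $k\neq0$.

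Define a finitary norm on $\Int^N$ by
$$\rho(v_1,\ldots,v_N)=\min_{m\in\Int}\Bigl(\mu(m)+\sum_{j=1}^N\lambda(v_j-m)\Bigr).$$
Let $e_1,\ldots,e_N$ be the standard basis and $e=e_1+\dots+e_N$. For the vector $ke_j$, the term with $m=0$ is $\lambda(k)$. Every term is at least $\lambda(k-m)+\lambda(m)\geq\lambda(k)$, because $N\geq2$. For the vector $ke$, the term with $m=k$ is $\mu(k)\leq1$, and every other term is at least $N\lambda(k-m)\geq1$. Hence
$$\rho(ke_j)=|u^k|\quad\text{and}\quad\rho(ke)=|\gamma^k|.$$

Equip $K_2\times\Int^N$ with the maximum of the two norms. The maps $e_j\mapsto u$ and $e\mapsto\gamma$ define isometric isomorphisms of cyclic subgroups. These subgroups are bounded and uniformly discrete, so they are closed in every isometric extension. After $N+1$ applications of Fact \ref{HNN}, we obtain a normed group $L$ in which every $e_j$ is conjugate to $u$ and $e$ is conjugate to $\gamma$. So $\gamma$ is a product of $N$ conjugates of $u=h\cdot Xh^{-1}X^{-1}$.
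\end{proof}

\section{Open questions and problems}
\subsection{Groups isometric to the Urysohn space}
Theorem \ref{restrict} constrains $G/Z(G)$, whereas Theorem \ref{exist} handles an infinite center only in direct products. We have not been able to treat general central extensions, such as braid groups.

\begin{question}
Let $G$ be countable, and suppose that $G/Z(G)$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup. Is $G\in\Cl$?
\end{question}

All non-abelian members of $\Cl$ constructed here contain non-abelian free subgroups. Theorem \ref{restrict} guarantees such subgroups only in the completion.

\begin{question}
Does $\Cl$ contain a non-abelian amenable group? Does it contain a non-abelian locally finite group?
\end{question}

\subsection{Finitely generated groups}
The groups $G_T$ are not finitely generated. Theorem \ref{complex} therefore leaves room for a criterion in the finitely generated case.

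\begin{question}
Is the set of finitely generated groups in $\Cl$ Borel in the space of marked groups?
\end{question}

\begin{thebibliography}{99}
\bibitem{AF} S. Andr\'e and J. Fruchter, \emph{Formal solutions and the first-order theory of acylindrically hyperbolic groups}, J. London Math. Soc. 105 (2022), 1012--1072.
\bibitem{CV} P. J. Cameron and A. M. Vershik, \emph{Some isometry groups of the Urysohn space}, Ann. Pure Appl. Logic 143 (2006), 70--78.
\bibitem{CL} A. Codenotti and M. Lupini, \emph{The universal valued Abelian groups of Niemiec are L\'evy, strongly exotic, extremely amenable, and $\mathbb{G}_r(0)$ is generically monothetic}, arXiv:2609.25151.
\bibitem{DG} L. Ding and S. Gao, \emph{New metrics on free groups}, Topology Appl. 154 (2007), 410--420.
\bibitem{Do1} M. Doucha, \emph{Non-abelian group structure on the Urysohn universal space}, Fund. Math. 228 (2015), 251--263; arXiv:1403.3277.
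\bibitem{Do2} M. Doucha, \emph{Metrical universality for groups}, Forum Math. 29 (2017), 847--872.
\bibitem{Do3} M. Doucha, \emph{Generic norms and metrics on countable abelian groups}, arXiv:1605.06323.
\bibitem{Gr} M. I. Graev, \emph{Free topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. 12 (1948), 279--324.
\bibitem{JOO} A. Jarnevic, D. Osin and K. Oyakawa, \emph{Generic length functions on countable groups}, preprint, 2022.
\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{Ni1} P. Niemiec, \emph{Urysohn universal spaces as metric groups of exponent $2$}, Fund. Math. 204 (2009), 1--6.
\bibitem{Ni2} P. Niemiec, \emph{Universal valued Abelian groups}, Adv. Math. 235 (2013), 398--449.
\bibitem{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.
\bibitem{Sl} K. Slutsky, \emph{Graev metrics on free products and HNN extensions}, Trans. Amer. Math. Soc. 366 (2014), 6353--6396.
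\end{thebibliography}
\end{document}
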